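\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts}

\numberwithin{equation}{section}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Area}{Area}
\newcommand{\F}{{\cal F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Uncertainty Principle and Quantum Fisher Information\\ without Operator Monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gibilisco, Imparato and Isola bounded the covariance determinant of two
observables $A,B$ from below in terms of the area of the parallelogram
with sides $i[\rho,A]$ and $i[\rho,B]$, measured by any quantum Fisher
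information. They also showed how the bound varies with the operator
monotone function $f$ that defines the metric.

We prove both statements in a few lines, starting from the definitions.
Apart from positivity and symmetry, the only property of $f$ that we use
is $f(0)\leq f(t)$. No concavity, no theory of operator monotone
functions and no matrix inequality is needed.
\end{abstract}

\noindent {\sl Mathematics Subject Classification.} Primary 62B10, 94A17; Secondary 15A45.

\noindent {\sl Key words and phrases.} Uncertainty principle, quantum Fisher
information, metric adjusted skew information, means.

\section{Introduction}

In classical probability the covariance matrix of two random variables
has non-negative determinant, and nothing more can be said in general.
For two observables $A,B$ in a quantum state $\rho$, Schr\"odinger's
inequality replaces zero by a term that detects non-commutativity:
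$$
\Var_\rho(A)\Var_\rho(B)-|\Cov^s_\rho(A,B)|^2\geq \frac14|\Tr(\rho[A,B])|^2 .
$$
A second bound comes from the commutators of the observables with the
state. Petz \cite{Petz} showed that the quantum Fisher informations are
indexed by the class $\F_{op}$ of normalized symmetric operator monotone
functions. Each of them gives a notion of area, and the main theorem of
Gibilisco, Imparato and Isola \cite[Theorem 6.5]{GII} says that
\begin{equation}\label{goal}
\Var_\rho(A)\Var_\rho(B)-|\Cov^s_\rho(A,B)|^2\geq
\left(\frac{f(0)}2\Area^f_\rho(i[\rho,A],i[\rho,B])\right)^2
\end{equation}
for all $f\in\F_{op}$, and that the right side is a non-increasing function of
\begin{equation}\label{tilde}
\tilde f(x):=\frac12\left[(x+1)-(x-1)^2\frac{f(0)}{f(x)}\right].
\end{equation}

For the Wigner-Yanase metric, (\ref{goal}) is a conjecture of Luo and
Z.~Zhang \cite{LZ} that was settled by Luo and Q.~Zhang \cite{LQ}. Kosaki
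\cite{Kosaki} and Yanagi, Furuichi and Kuriyama \cite{YFK} treated the
Wigner-Yanase-Dyson metrics, and the general problem was posed in
\cite{GI}. After \cite{GII}, the inequality was extended to any number of
observables \cite{Andai,GII2} and to von Neumann algebras \cite{GI2}.

The simplest proofs known to us are those of Gibilisco, Hiai and Petz
\cite{GHP}, which is the closest to ours, and of Audenaert, Cai and Hansen
\cite{ACH}. Like Andai \cite{Andai}, these authors reduce the problem to a
comparison of two quadratic forms, namely to Hansen's inequality
$I^f_\rho(A)\leq\Var_\rho(A)$ for the metric adjusted skew information
\cite{Hansen}. They obtain this inequality from the theory of operator
monotone functions, and then use the monotonicity of the determinant on
positive matrices.

We keep their reduction and dispense with both tools. If the eigenvalues
of $\rho$ are listed in increasing order, and $a_{jk}$ are the entries of
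$A-\Tr(\rho A)I$ in the corresponding basis, then
$$
\Var_\rho(A)=\sum_{j,k}\lambda_k|a_{jk}|^2,\qquad
I^f_\rho(A)=\sum_{j<k}\frac{f(0)}{f(\lambda_j/\lambda_k)}
\Bigl(1-\frac{\lambda_j}{\lambda_k}\Bigr)^2\lambda_k|a_{jk}|^2 .
$$
Thus $I^f_\rho(A)$ arises from the variance by deleting some terms and
multiplying the others by two factors in $[0,1]$. The theorem then follows
because area is base times height. Since $f$ need only be monotone in the
ordinary sense, the result holds for a larger class than $\F_{op}$.

Section \ref{prel} fixes the notation, and Section \ref{main} contains the
whole proof. The later sections are complements. Section \ref{eq} settles
the case of equality, Section \ref{rel} compares the argument with the
earlier ones, Section \ref{pure} allows $\rho$ to be singular, and Section
\ref{opt} gives the best constant for a fixed state.

\section{Covariance, means and quantum Fisher informations}\label{prel}

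Let $M_{n,sa}$ be the real vector space of self-adjoint $n\times n$
matrices. Except in Section \ref{pure}, $\rho$ is a faithful state, that
is, $\rho>0$ and $\Tr\rho=1$. We work in an orthonormal basis in which
$$
\rho={\rm diag}(\lambda_1,\dots,\lambda_n),\qquad \lambda_1\leq\dots\leq\lambda_n .
$$

\begin{definition}
For $A,B\in M_{n,sa}$ put $A_0:=A-\Tr(\rho A)I$ and
$$
\Cov^s_\rho(A,B):={\rm Re}\Tr(\rho A_0B_0),\qquad \Var_\rho(A):=\Tr(\rho A_0^2).
$$
\end{definition}

\begin{definition}
Let $\F$ be the class of non-decreasing functions
$f:(0,\infty)\to(0,\infty)$ with $f(x)=xf(1/x)$. For $f\in\F$ put
$f(0):=\lim_{x\to0}f(x)$, define $\tilde f$ by (\ref{tilde}), and set
$$
m_f(x,y):=yf(x/y)=m_f(y,x).
$$
\end{definition}

The class $\F_{op}$ consists of those $f\in\F$ that are operator monotone
and satisfy $f(1)=1$. Neither condition will be used in the proof.

\begin{definition}
Let $L_\rho(X):=\rho X$ and $R_\rho(X):=X\rho$. For $f\in\F$ and
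$X,Y\in M_{n,sa}$ put
\begin{equation}\label{metric}
\langle X,Y\rangle_{\rho,f}:=\Tr\bigl(X\cdot m_f(L_\rho,R_\rho)^{-1}(Y)\bigr)
=\sum_{j,k}\frac{\overline{X_{jk}}\,Y_{jk}}{m_f(\lambda_j,\lambda_k)} .
\end{equation}
The {\sl metric adjusted skew information} of $A\in M_{n,sa}$ is
$$
I^f_\rho(A):=\frac{f(0)}2\langle i[\rho,A],i[\rho,A]\rangle_{\rho,f}.
$$
\end{definition}

The second equality in (\ref{metric}) holds because $L_\rho$ and $R_\rho$
multiply the $(j,k)$ entry of a matrix by $\lambda_j$ and $\lambda_k$
respectively. As $m_f$ is positive and symmetric, (\ref{metric}) is a real
scalar product. For $f\in\F_{op}$ it is the quantum Fisher information
associated with $f$. The corresponding area is
$$
\Area^f_\rho(X,Y):=\sqrt{\langle X,X\rangle_{\rho,f}\langle Y,Y\rangle_{\rho,f}
-\langle X,Y\rangle_{\rho,f}^2}\,.
$$

\section{The main result}\label{main}

We first record the classical rule that area is base times height.

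\begin{lemma}\label{base}
Let $q$ be a positive semidefinite symmetric bilinear form on a real
vector space, and write $q(u):=q(u,u)$. Then
$$
q(u)q(v)-q(u,v)^2=\min_{s\in\mathbb R}\,q(u)\,q(v-su).
$$
\end{lemma}

\begin{proof}
Expanding,
$q(u)q(v-su)=q(u)q(v)-q(u,v)^2+\bigl(q(u,v)-sq(u)\bigr)^2$. If $q(u)>0$,
the last square vanishes for $s=q(u,v)/q(u)$. If $q(u)=0$, it vanishes for
all $s$, by the Cauchy-Schwarz inequality.
\end{proof}

\begin{theorem}\label{thm}
Let $f,g\in\F$; in particular, $f$ and $g$ may be any elements of
$\F_{op}$. For all $A,B\in M_{n,sa}$ the following hold.
\begin{itemize}
\item[$(i)$]
$\displaystyle
\Var_\rho(A)\Var_\rho(B)-|\Cov^s_\rho(A,B)|^2\geq
\left(\frac{f(0)}2\Area^f_\rho(i[\rho,A],i[\rho,B])\right)^2$.
\item[$(ii)$] If $\tilde g\geq\tilde f$, then
$$
\frac{g(0)}2\Area^g_\rho(i[\rho,A],i[\rho,B])\leq
\frac{f(0)}2\Area^f_\rho(i[\rho,A],i[\rho,B]).
$$
\end{itemize}
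\end{theorem}

\begin{proof}
Put
$$
\varphi_f(t):=\frac{f(0)}{f(t)}(1-t)^2=1+t-2\tilde f(t).
$$
Since $0\leq f(0)\leq f(t)$, we have $0\leq\varphi_f<1$ on $(0,1]$.

Take any $C\in M_{n,sa}$ and let $c_{jk}$ be the entries of $C_0$. The
entries of $i[\rho,C]$ are $i(\lambda_j-\lambda_k)c_{jk}$. When we insert
them in (\ref{metric}), the diagonal terms vanish and the terms $(j,k)$ and
$(k,j)$ are equal. Since $\lambda_j/\lambda_k\leq1$ for $j<k$, we get
\begin{equation}\label{key}
I^f_\rho(C)=\sum_{j<k}\varphi_f\Bigl(\frac{\lambda_j}{\lambda_k}\Bigr)\,\lambda_k|c_{jk}|^2
\ \leq\ \sum_{j,k}\lambda_k|c_{jk}|^2=\Var_\rho(C).
\end{equation}
On the other hand, Lemma \ref{base} gives
\begin{align}
\Var_\rho(A)\Var_\rho(B)-|\Cov^s_\rho(A,B)|^2
&=\min_s\,\Var_\rho(A)\Var_\rho(B-sA),\label{left}\\
\left(\frac{f(0)}2\Area^f_\rho(i[\rho,A],i[\rho,B])\right)^2
&=\min_s\,I^f_\rho(A)\,I^f_\rho(B-sA).\label{right}
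\end{align}
Now $(i)$ follows from (\ref{key}) with $C=A$ and $C=B-sA$. If
$\tilde g\geq\tilde f$, then $\varphi_g\leq\varphi_f$. Hence
$0\leq I^g_\rho\leq I^f_\rho$ by the first equality in (\ref{key}), and
$(ii)$ follows from (\ref{right}).
\end{proof}

\begin{remark}
The Gram-Schmidt process, applied modulo the null space of $q$, extends
Lemma \ref{base} to
$$
\det\bigl[q(u_h,u_l)\bigr]_{h,l=1}^N=\prod_{h=1}^N
\min\bigl\{q(u_h-w): w\in{\rm span}(u_1,\dots,u_{h-1})\bigr\}.
$$
Each factor increases with the quadratic form $q$. Therefore (\ref{key})
also gives the versions of $(i)$ and $(ii)$ for $N$ observables
\cite{Andai,GII2}, now for all $f,g\in\F$.
\end{remark}

\section{Conditions for equality}\label{eq}

For $f\in\F_{op}$ the next statement is \cite[Proposition 8.1]{GII}.

\begin{proposition}
Let $f\in\F$. Equality holds in Theorem \ref{thm}$(i)$ exactly when $A_0$
and $B_0$ are linearly dependent.
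\end{proposition}

\begin{proof}
If they are dependent, then (\ref{left}) is zero, and by $(i)$ so is
(\ref{right}). Suppose they are independent. Because $\varphi_f<1$ on
$(0,1]$, the inequality (\ref{key}) is strict whenever $C_0\neq0$. If $s$
attains the minimum in (\ref{left}), we thus have
$$
\Var_\rho(A)\Var_\rho(B-sA)>I^f_\rho(A)\,I^f_\rho(B-sA),
$$
and the last product is at least (\ref{right}).
\end{proof}

\section{Relation with the earlier proofs}\label{rel}

In \cite{GII}, an operator concavity theorem of Hansen is used to show
that $\tilde f\in\F_{op}$. The difference of the two sides of (\ref{goal})
is then expanded as a sum over four indices. Andai \cite{Andai} also starts
from $\tilde f\in\F_{op}$, and replaces the expansion by Minkowski's
determinant inequality. In \cite{ACH} the inequality
$I^f_\rho\leq\Var_\rho$ is quoted from \cite{Hansen}, where it is derived
from the convexity of $I^f_\rho$ in the state.

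The idea of comparing the two quadratic forms term by term is explicit in
\cite[Theorem 1]{GHP}. The scalar inequality required there is
$\tilde f\geq0$. It is taken from \cite{GII}, and is singled out as the step
that uses operator monotonicity. The bound $f(x)\geq f(0)|x-1|$ of
\cite[Lemma 4]{GHP} could serve instead, but its proof rests on the theorem
that operator monotone functions are concave, followed by a study of the
tangent lines of $f$. The case of equality is handled there by a further
argument based on concavity.

In (\ref{key}) none of these steps is needed. Ordering the eigenvalues
confines the argument of $f$ to $(0,1]$, where both the estimate and its
strictness are immediate. The following example shows that the properties
just listed can fail while the proof of Section \ref{main} still applies.

\begin{example}
The function $h(x):=\max(1,x)$ belongs to $\F$ and is not concave. On
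$(0,1]$ we have $\varphi_h(t)=(1-t)^2\geq\varphi_f(t)$ for every $f\in\F$.
By (\ref{key}) and (\ref{right}), $h$ gives the largest bound in Theorem
\ref{thm}$(i)$. Within $\F_{op}$ the largest bound comes from
$f_{SLD}(x)=(1+x)/2$ (see \cite{GII}), for which
$\varphi_{f_{SLD}}(t)=(1-t)^2/(1+t)$. Hence
$I^h_\rho(A)>I^{f_{SLD}}_\rho(A)$ whenever $[\rho,A]\neq0$, and
$$
\tilde h(t)<\tilde f_{SLD}(t)=\frac{2t}{1+t},\qquad 0<t<1 .
$$
Every element of $\F_{op}$ is at least $2t/(1+t)$ (see \cite{KA}), so
$\tilde h\notin\F_{op}$.
\end{example}

\section{Non-faithful states and pure states}\label{pure}

For singular $\rho$ and $f\in\F_{op}$, the form $I^f_\rho$ is defined in
\cite[Section 11]{GII} by extending $m_{\tilde f}(x,y)=y\tilde f(x/y)$
continuously to $x,y\geq0$. Since
$$
x+y-2m_{\tilde f}(x,y)=y\,\varphi_f(x/y),
$$
this amounts to reading the first sum in (\ref{key}) with two conventions.
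The terms with $\lambda_k=0$ are omitted, and
$\varphi_f(0):=\lim_{t\to0}\varphi_f(t)$, which is $1$ if $f(0)>0$ and $0$
otherwise. We adopt this definition for all $f\in\F$. Let $I^f_\rho(A,B)$ be
the symmetric bilinear form associated with $I^f_\rho$; in \cite{GII} it is
written ${\rm Re}\,{\rm Corr}^f_\rho(A,B)$.

\begin{proposition}
For every state $\rho\geq0$ and every $f\in\F$,
$$
\Var_\rho(A)\Var_\rho(B)-|\Cov^s_\rho(A,B)|^2\geq
I^f_\rho(A)I^f_\rho(B)-I^f_\rho(A,B)^2,
$$
and the right side is a non-increasing function of $\tilde f$. If $\rho$ is
pure and $f(0)>0$, equality holds.
\end{proposition}

\begin{proof}
We have $0\leq\varphi_f\leq1$ on $[0,1]$, and $\tilde g\geq\tilde f$ implies
$\varphi_g\leq\varphi_f$ on $[0,1]$. So the proof of Theorem \ref{thm}
applies unchanged. If $\rho$ is pure, then $\lambda_n=1$, the other
eigenvalues vanish, and $c_{nn}=\Tr(\rho C_0)=0$. For $f(0)>0$ both sums in
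(\ref{key}) then equal $\sum_{j<n}|c_{jn}|^2$.
\end{proof}

\section{Optimality of the constant for a fixed state}\label{opt}

Let $\rho$ be faithful again, with $n\geq2$, and put
$$
\tau:=\frac{\lambda_1}{\lambda_n},\qquad
\kappa:=\frac{\varphi_f(\tau)}{1+\tau}<1 .
$$
The best constant in the inequality for one observable was found by
Yamashita, Mayumi and Kimura \cite{YMK} for the Wigner-Yanase-Dyson and SLD
informations, and by Kimura \cite{Kimura} for all $f\in\F_{op}$ with
$f(0)>0$. These papers also write the skew information as a sum over pairs
$j<k$. For such $f$, the estimate $I^f_\rho\leq\kappa\Var_\rho$ below and the
extremal observable $A$ are due to them. Lemma \ref{base} carries the
estimate over to areas without loss.

\begin{proposition}
For $f\in\F$ and $A,B\in M_{n,sa}$,
$$
\left(\frac{f(0)}2\Area^f_\rho(i[\rho,A],i[\rho,B])\right)^2\leq
\kappa^2\Bigl(\Var_\rho(A)\Var_\rho(B)-|\Cov^s_\rho(A,B)|^2\Bigr),
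$$
and no constant smaller than $\kappa^2$ works for all $A,B$.
\end{proposition}

\begin{proof}
The function $\varphi_f(t)/(1+t)$ is non-increasing on $(0,1]$, and
$\tau\leq\lambda_j/\lambda_k\leq1$ for $j<k$. By the two equalities in
(\ref{key}),
$$
I^f_\rho(C)\leq\kappa\sum_{j<k}(\lambda_j+\lambda_k)|c_{jk}|^2\leq\kappa\Var_\rho(C).
$$
The inequality follows from (\ref{left}) and (\ref{right}). Now let $E_{jk}$
be the matrix units, and take $A=E_{1n}+E_{n1}$ and $B=i(E_{1n}-E_{n1})$.
Then $I^f_\rho(C)=\kappa\Var_\rho(C)$ for every real linear combination $C$
of $A$ and $B$. So equality holds for this pair, and (\ref{left}) equals
$(\lambda_1+\lambda_n)^2>0$.
\end{proof}

\end{document}
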